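\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gm}{\Gamma_{\min}}
\newcommand{\GM}{\Gamma_{\max}}
\newcommand{\cH}{\mathcal H}

\title{Relative Equilibria in the Four-Vortex Problem\\ with Arbitrary Positive Vorticities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relative equilibria of four point vortices whose strengths are positive and otherwise arbitrary. Each cyclic order of the vortices is realized by exactly one convex solution, and this solution is always stable. A concave solution is unique once its combinatorial type is prescribed, provided the strongest exterior vortex lies at the intermediate distance from the interior one. Unless all four strengths agree, there are at least 34 solutions. There are exactly 34, all nondegenerate, whenever no vortex satisfies an explicit pair of linear inequalities, and exactly 38 when precisely three strengths agree. The count of 34 was known for two pairs of equal vorticities, through Gr\"obner basis computations. Our proofs use no computer. They rest on coordinates in which the four vorticities are values of a single rational function of degree three.
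\end{abstract}

\tableofcontents

\section{Introduction}

A relative equilibrium of Kirchhoff's point vortex system is a configuration that rotates as a rigid body. For three vortices these solutions are classical. For four they are known to be finite in number \cite{HM,Yu}, and O'Neil \cite{ON07} gave the upper bound 56 for generic strengths. When the strengths are positive, Morse theory supplies at least 34 solutions, provided all are nondegenerate \cite{Pal,Rob18}. Throughout, we identify solutions that differ by a translation, rotation or dilation, and we count mirror images separately. A noncollinear solution is \emph{concave} if one vortex lies inside the triangle of the others, and \emph{convex} otherwise.

Exact counts have required special vorticities. Hampton, Roberts and Santoprete \cite{HRS} classified the solutions for $(\Gamma_1,\dots,\Gamma_4)=(1,1,m,m)$. For $0<m<1$ they found 6 convex, 16 concave and 12 collinear solutions, and they proved that every convex one is a rhombus or an isosceles trapezoid. Roberts \cite{Rob13,Rob18} determined the stability of these solutions. For three equal vorticities, the symmetric solutions are studied in \cite{PST} and the collinear ones in \cite{MR}. Tsai \cite{Tsai} treated limiting problems with vanishing vorticities, and Kim \cite{Kim} recently handled four equal vortices without a computer. In the Newtonian four-body problem, Tomar \cite{Tom} has now proved uniqueness of the convex central configuration for all positive masses, as conjectured in \cite{AFS}. That theorem concerns the Newtonian potential, and we know of no counterpart for vortices.

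Here we drop all equalities among the vorticities and assume only that they are positive. We prove that each cyclic order carries exactly one convex solution, which is linearly stable (Theorem~\ref{thm:convex}). The symmetry theorem of \cite{HRS} for $m>0$ is an immediate consequence.

To describe the concave solutions, fix a vortex $i$, and let $\Gm$ and $\GM$ be the least and greatest of the other three strengths. Call vortex $i$ \emph{exceptional} if
\begin{equation}\label{eq:exc}
\Gamma_i<\Gm-\tfrac12(\GM-\Gm),\qquad\text{or}\qquad
\Gamma_i>\GM+\tfrac12(\GM-\Gm)\ \text{ and }\ \GM<2\Gm .
\end{equation}
Only a strictly weakest or strictly strongest vortex can be exceptional. No vortex is exceptional for $(1,1,m,m)$, for $(1,2,3,4)$, or for $(1,2,4,8)$. Apart from the case of four equal strengths, a vortex that is not exceptional is interior to exactly four solutions, all nondegenerate saddles (Theorem~\ref{thm:concave}). The resulting counts are collected in Table~\ref{table}.

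\begin{table}[h]
\centering
\begin{tabular}{|c|l|l|}
\hline
Shape & Positive vorticities & Type of solution (number of)\\
\hline
Convex & all & Index 0, one per cyclic order (6)\\[2pt]
Concave & all four equal \cite{HRS} & Centered equilateral triangle (8)\\
 & otherwise, no exceptional vortex & Index 1 (16)\\
 & exactly three equal & Index 1 (18), centered equilateral (2)\\
 & remaining cases & At least 16\\[2pt]
Collinear & all \cite{ON87,Pal} & Index 2 (12)\\
\hline
\end{tabular}
\caption{Relative equilibria of four vortices with positive strengths. Every solution listed with a Morse index is nondegenerate.}
\label{table}
\end{table}

The classification is not complete. When an exceptional vortex is present and no three strengths agree, we obtain uniqueness within certain concave types and the lower bound 34, but not the exact total. We expect that it never exceeds 38. We also do not treat strengths of mixed sign, which \cite{HRS} covers for two equal pairs.

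Passing from nondegeneracy to uniqueness by continuation is a standard strategy; see \cite{Tom} and the work of Santoprete and Roberts discussed there. The splitting of the Hessian into a positive part minus a square, and its reduction to a $2\times2$ matrix, also appear in \cite{Tom} for the Newtonian potential. The ingredients that we believe to be new are the coordinates of Lemma~\ref{lem:y}, the vorticity formula of Lemma~\ref{lem:G}, and the closed form of the reduced Hessian, which applies equally to concave solutions.

Section~\ref{sec:re} introduces the coordinates, and Section~\ref{sec:alg} expresses the vorticities and the Hessian in them. Section~\ref{sec:special} deals with two symmetric cases. Convex and concave solutions are the subjects of Sections~\ref{sec:convex} and~\ref{sec:concave}.

\section{Relative Equilibria}\label{sec:re}

Let $z_1,\dots,z_4\in\mathbb R^2$ be distinct points with vorticities $\Gamma_i>0$. Put $s_{ij}=|z_i-z_j|^2$ and $\Gamma=\sum\Gamma_i$, and let $z_0=\Gamma^{-1}\sum\Gamma_iz_i$. The configuration is a relative equilibrium if $\sum_{j\ne i}\Gamma_j(z_i-z_j)/s_{ij}=\lambda(z_i-z_0)$ for all $i$. Necessarily $\lambda>0$, and after a dilation $\lambda=\Gamma$. The equations then read
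\begin{equation}\label{eq:re}
\sum_{j\neq i}\Gamma_i\Gamma_j\,(1-s_{ij}^{-1})(z_i-z_j)=0,\qquad i=1,\dots,4 .
\end{equation}
Their solutions are the critical points of the proper function
\[
F=\sum_{i<j}\Gamma_i\Gamma_j\,(s_{ij}-\log s_{ij})
\]
on the five-dimensional manifold $X$ of configurations modulo translations and rotations. Write $H=-\frac12\sum_{i<j}\Gamma_i\Gamma_j\log s_{ij}$, $I=\sum\Gamma_i|z_i-z_0|^2$ and $L=\sum_{i<j}\Gamma_i\Gamma_j$. Since $F=2H(z/\sqrt I)+\Gamma I-L\log I$, the index and nullity of a solution agree with the usual ones, defined by restricting $H$ to $I=1$.

We use three known facts.
\begin{itemize}
\item $X$ has Poincar\'e polynomial $(1+2t)(1+3t)$, hence Euler characteristic 2 \cite{Pal,Rob18}.
\item There are 12 collinear solutions, each nondegenerate of index 2 \cite{ON87,Pal,Rob18}.
\item A solution is linearly stable if and only if it is nondegenerate of index 0 \cite{Rob13}.
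\end{itemize}

\subsection{Coordinates for the mutual distances}

The first assertion below is Dziobek's \cite{Dz}.

\begin{lemma}\label{lem:y}
Let $z$ be a noncollinear solution. There are nonzero numbers $A_i$ with
\begin{equation}\label{eq:dz}
\sum A_i=0,\qquad \sum A_iz_i=0,\qquad \Gamma_i\Gamma_j(1-s_{ij}^{-1})=A_iA_j\quad(i\ne j).
\end{equation}
There are also real numbers $\tau$ and $y_i$, with $y_i$ of the same sign as $A_i$, such that $E=y_1y_2y_3y_4<1$ and
\begin{equation}\label{eq:S}
(1-E)\,s_{ij}=S_{ij}:=1+y_iy_j\qquad(i\ne j).
\end{equation}
The numbers
\begin{equation}\label{eq:ag}
a_i=\frac{y_i-\tau}{1+y_i^2},\qquad g_i=\frac{a_i}{y_i}\prod_{j\ne i}S_{ij}
\end{equation}
satisfy $\sum a_i=0$ and $\sum a_iy_i=1$. The vectors $(a_i)$ and $(g_i)$ are positive multiples of $(A_i)$ and $(\Gamma_i)$, respectively.
\end{lemma}

\begin{proof}
Let $\Delta\neq0$ span the solutions of $\sum\Delta_i=0$, $\sum\Delta_iz_i=0$. Extend $\Gamma_i\Gamma_j(1-s_{ij}^{-1})$ to a symmetric matrix with zero row sums. By \eqref{eq:re} each row is a multiple of $\Delta$, so the matrix is $\nu\Delta\Delta^T$. Because $\sum_{i<j}\Delta_i\Delta_js_{ij}=0$, we have
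\[
\tfrac12\sum\Delta_i^2=\sum_{i<j}\Delta_i\Delta_j(s_{ij}-1)=\nu\sum_{i<j}\frac{\Delta_i^2\Delta_j^2s_{ij}}{\Gamma_i\Gamma_j}.
\]
Thus $\nu>0$, and we take $A=\sqrt\nu\,\Delta$. If $A_i=0$, the other three vortices would be collinear and all at distance 1 from $z_i$, which is impossible.

Put $x_i=A_i/\Gamma_i$, so that $s_{ij}^{-1}=1-x_ix_j$, and let $E=x_1x_2x_3x_4$. Some product $x_ix_j$ lies in $[0,1)$ and the complementary product is less than 1, so $E<1$. Define
\[
y_i=x_i\prod_{j\ne i}s_{ij}\Big/\Big(\prod_{j<l}s_{jl}\Big)^{1/2}.
\]
Then $y_1y_2=x_1x_2s_{12}/s_{34}=x_1x_2s_{12}(1-x_3x_4)=(1-E)s_{12}-1$, and likewise for the other pairs. This gives \eqref{eq:S} and $y_1y_2y_3y_4=E$.

The sum $\sum_{j\neq i}A_js_{ij}=\sum_jA_j|z_j|^2$ does not depend on $i$. By \eqref{eq:S}, neither does $py_i-A_i(1+y_i^2)$, where $p=\sum A_jy_j>0$. Calling its value $p\tau$, we get $A_i=pa_i$. Finally $\Gamma_i=A_i/x_i$, and $x_i$ is a fixed positive multiple of $y_i/\prod_{j\ne i}S_{ij}$.
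\end{proof}

In particular, no three vortices of a noncollinear solution lie on a line. Such a solution belongs to one of fourteen open subsets of $X$, which we call \emph{classes}. The six convex classes are given by the counterclockwise cyclic order. The eight concave classes are given by the interior vortex and the orientation of the exterior triangle.

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
As the vorticities range over a compact subset of $(0,\infty)^4$, the solutions in a given class stay in a compact subset of that class.
\end{lemma}

\begin{proof}
Take a sequence of solutions in the class, with converging vorticities. Pairing \eqref{eq:re} with $z_i$ and summing gives $\sum\Gamma_i\Gamma_js_{ij}=L$, so we may assume that the configurations converge. Collisions are excluded as in \cite{Rob18}. If a maximal cluster $\mathcal C$ tended to a point $z_*$, pairing \eqref{eq:re} with $z_i-z_*$ and summing over $\mathcal C$ would give $\sum_{i<j\in\mathcal C}\Gamma_i\Gamma_j\to0$. Hence the limit is a solution.

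The $A_i$ stay bounded, since $\sum A_i^2=-2\sum_{i<j}A_iA_j$. So the limit still has $s_{ij}^{-1}=1-x_ix_j$ with real $x_i$, and it satisfies \eqref{eq:S} with $E<1$. For $\sum\eta_i=0$ this gives
\[
2(1-E)\Big|\sum\eta_iz_i\Big|^2=\sum(1+y_i^2)\eta_i^2-\Big(\sum y_i\eta_i\Big)^2 .
\]
The right side is positive definite on a plane, so the limit is not collinear. It therefore lies in a class, which must be the given one.
\end{proof}

\section{Algebraic Techniques}\label{sec:alg}

Fix a noncollinear solution. Replacing $A$ by $-A$ if necessary and relabeling, we assume $\tau\ge0$ and $y_1\ge y_2\ge y_3\ge y_4$. Since $a_i$ and $y_i$ have the same sign, every positive $y_i$ exceeds $\tau$.

\subsection{A quartic and a formula for the vorticities}

Let $Q(y)=\prod(y-y_i)=y^4-e_1y^3+e_2y^2-e_3y+E$. The relations $\sum a_i=0$ and $\sum a_iy_i=1$ show that
\begin{equation}\label{eq:pf}
\sum\frac{a_i}{y-y_i}=\frac{q(y)}{Q(y)}
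\end{equation}
for a monic quadratic $q$. We claim that
\begin{equation}\label{eq:ode}
(y-\tau)Q'(y)-3Q(y)=(1+y^2)\,q(y).
\end{equation}
Indeed, $(y-\tau)/(y-y_i)=1+a_i(1+y_i^2)/(y-y_i)$ and $(y^2-y_i^2)/(y-y_i)=y+y_i$, so summing over $i$ gives $(y-\tau)Q'/Q=4+(1+y^2)q/Q-1$. Comparing coefficients in \eqref{eq:ode}, we find $q=y^2-4\tau y+q_0$ and
\begin{equation}\label{eq:rel}
q_0=3\tau e_1-1-e_2=\tau e_3-3E,\qquad e_3=\tau(e_2-2).
\end{equation}

By \eqref{eq:pf}, $q$ has a root strictly between any two consecutive distinct $y_i$ of the same sign. By \eqref{eq:ode}, a root of $Q$ of multiplicity $n$ is a root of $q$ of multiplicity at least $n-1$. The roots of $q$ are therefore real, and we write them as $r_\pm=2\tau\pm\delta$ with $\delta\ge0$. As $r_++r_-\geq0$, three of the $y_i$ cannot be negative. Two cases remain:
\begin{align}
&\text{convex:}&& y_1\ge r_+\ge y_2>\tau\ge0>y_3\ge r_-\ge y_4,&&\delta>2\tau,\quad E>0;\label{eq:cvx}\\
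&\text{concave:}&& y_1\ge r_+\ge y_2\ge r_-\ge y_3>\tau>0>y_4,&&\delta<\tau,\quad E<0.\label{eq:ccv}
\end{align}
In the concave case vortex 4 is interior, and by \eqref{eq:S} a larger $y_i$ means a smaller distance to it. We have $\delta=0$ exactly when $y_1=y_2=y_3$. For $\delta>0$, $Q(r_\pm)$ vanishes exactly when the two $y_i$ adjacent to $r_\pm$ coincide.

\begin{lemma}\label{lem:G}
There is a constant $C$ such that $g_i=G(y_i)$ for all $i$, where
\[
G(y)=C-\frac By+by-y^2,\qquad B=\tau(1+E),\qquad b=e_1-2\tau .
\]
\end{lemma}

\begin{proof}
Let $P(y)=(1-E)(1-y^2)+(e_1+e_3)y$. Then $\prod_j(1+yy_j)-Q(y)=(1+y^2)P(y)$, so $\prod_{j\ne i}S_{ij}=P(y_i)$. With $C=E-e_2+2\tau e_1$, the relations \eqref{eq:rel} give, coefficient by coefficient,
\[
(y-\tau)P(y)-y(1+y^2)G(y)=(y+2\tau)Q(y).
\]
Now set $y=y_i$.
\end{proof}

We will use the divided difference of $G$, with $G[s,s]=G'(s)$, and a cubic $N$:
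\[
G[s,t]=\frac B{st}+b-s-t,\qquad N(y)=y^2G'(y)=B+by^2-2y^3 .
\]
We also set
\[
k=1+\tau^2,\quad v_\pm=\tau\pm\delta,\quad d=v_+v_-,\quad W=2\tau^2+\delta^2,\quad h=7\tau-e_1,
\]
and abbreviate $Q_\pm=Q(r_\pm)$ and $N_\pm=N(r_\pm)$. In the variable $v=y-\tau$, equation \eqref{eq:ode} reads
\[
vQ'-3Q=(v^2+2\tau v+k)(v^2-2\tau v+d),
\]
whence
\[
Q=v^4+(h-3\tau)v^3-(k+d-4\tau^2)v^2+\tau(k-d)v-kd/3 .
\]
Evaluating at $v=v_\pm$ and $v=-\tau$ yields
\begin{gather}
Q_\pm=v_\pm^3(h-h_\pm),\qquad h_\pm=\frac{k(\tau\pm2\delta)}{3v_\pm^2}-\frac{2\delta^2}{v_\pm},\qquad h_+-h_-=\frac{4\delta^3(k/3+d)}{d^2},\label{eq:Qpm}\\
E=6\tau^4-2\tau^2-\tau^3h-kd/3 .\label{eq:E}
\end{gather}
The signs of $Q_\pm$ in \eqref{eq:cvx} and \eqref{eq:ccv} show that $h_-\le h\le h_+$ in both cases. Since $b=5\tau-h$,
\begin{equation}\label{eq:Npm}
N_\pm=B+r_\pm^2(\tau\mp2\delta-h)=N_\pm^*+r_\pm^2(h_\pm-h),\qquad
N_\pm^*=B+\frac{r_\pm^2}{v_\pm^2}\Big(\tau d-\frac{k(\tau\pm2\delta)}3\Big).
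\end{equation}

\subsection{Reducing the Hessian}

For $\varphi\in\mathbb R^4$ let $m_j(\varphi)=\sum a_iy_i^j\varphi_i$. On the three-dimensional space $\{m_0=0\}$ define
\[
\cH(\varphi)=\sum a_iN(y_i)\varphi_i^2+2m_1(\varphi)^2+m_2(\varphi)^2 .
\]
Write $\mathbf 1=(1,1,1,1)$ and $\mu_j=m_j(\mathbf 1)$. Then $\mu_0=0$, $\mu_1=1$ and $\mu_2=e_1-4\tau=b-2\tau$. By \eqref{eq:rel},
\[
\mu_3=\sum y_i(y_i-\tau)-1=\mu_2^2+\tau\mu_2+1-2W .
\]
Hence $\cH(\mathbf 1)=b\mu_2-2\mu_3+2+\mu_2^2=4W>0$.

\begin{lemma}\label{lem:dual}
The nullity of the solution equals that of $\cH$. Its index is one less than the number of positive eigenvalues of $\cH$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a variation of $z$, let $\dot s_{ij}$ be the induced variation of $s_{ij}$, and put $\ell=\sum A_i\zeta_i$. By \eqref{eq:dz} the second variation of $F$ is
\[
F''(\zeta)=\sum_{i<j}\Gamma_i\Gamma_j(\dot s_{ij}/s_{ij})^2-2|\ell|^2 .
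\]
The map $\zeta\mapsto\dot s$ identifies $T_zX$ with the hyperplane $\sum_{i<j}A_iA_ju_{ij}=0$ in $\mathbb R^6$. The map $\varphi\mapsto e=\sum A_i\varphi_iz_i$ sends $\{m_0=0\}$ onto $\mathbb R^2$, with kernel $\mathbb R\mathbf 1$. For weights $\eta,\eta'$ with zero sums, $\sum_{i,j}\eta_i\eta_j's_{ij}=-2(\sum\eta_iz_i)\cdot(\sum\eta_j'z_j)$. This identity and its derivative give
\[
\sum_{i<j}A_iA_js_{ij}\varphi_i\varphi_j=-|e|^2,\qquad \sum_{i<j}A_iA_j(\varphi_i+\varphi_j)\dot s_{ij}=-2e\cdot\ell .
\]
We compute in two ways the signature of the following form on $\mathbb R^6\times\{m_0=0\}$:
\[
\mathcal B(u,\varphi)=\sum_{i<j}\Gamma_i\Gamma_j(u_{ij}/s_{ij})^2+2\sum_{i<j}A_iA_j(\varphi_i+\varphi_j)u_{ij}+2|e|^2 .
\]
The vector $(0,\mathbf 1)$ is isotropic, and its orthogonal complement consists of the pairs $(\dot s,\varphi)$. On these, $\mathcal B=F''(\zeta)+2|e-\ell|^2$. So $\mathcal B$ has the nullity of $F''$ and one more negative direction.

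On the other hand, completing the squares in $u$ writes $\mathcal B$ as six positive squares minus
\[
\sum_{i<j}A_iA_js_{ij}\big[(s_{ij}-1)(\varphi_i^2+\varphi_j^2)+2s_{ij}\varphi_i\varphi_j\big].
\]
By Lemma~\ref{lem:y}, the last form is a positive multiple of
\[
\sum_ia_i\varphi_i^2\sum_{j\ne i}a_jS_{ij}(y_iy_j+E)+\sum_{i\ne j}a_ia_jS_{ij}^2\varphi_i\varphi_j .
\]
The inner sum is $(1+E)y_i+\mu_2y_i^2-(y_i-\tau)(y_i^2+E)$. The second term is $2m_1^2+m_2^2-\sum a_i(y_i-\tau)(1+y_i^2)\varphi_i^2$. The total is $\cH(\varphi)$.
\end{proof}

Define
\begin{equation}\label{eq:sigma}
\sigma_+=(W+v_+^2)|Q_+|-2\delta WN_+,\qquad
\sigma_-=(W+v_-^2)|Q_-|+
\begin{cases}2\delta WN_-&\text{(convex)},\\ -2\delta WN_-&\text{(concave)}.\end{cases}
\end{equation}

\begin{proposition}\label{prop:matrix}
If $\delta>0$, the index and nullity of the solution are those of the matrix
\[
\begin{pmatrix}\sigma_+&\chi\\ \chi&\sigma_-\end{pmatrix},\qquad \chi=3\tau^2\sqrt{|Q_+Q_-|}.
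\]
\end{proposition}

\begin{proof}
When $Q_\pm\ne0$, let $\varphi^\pm_i=1/(y_i-r_\pm)$. From \eqref{eq:pf} and its derivative,
\[
m_0(\varphi^\pm)=m_1(\varphi^\pm)=0,\qquad m_2(\varphi^\pm)=1,\qquad \sum a_i(\varphi_i^\pm)^2=\mp2\delta/Q_\pm .
\]
Expanding $N(y)/(y-r_\pm)$, $N(y)/q(y)$ and $N(y)/(y-r_\pm)^2$ in partial fractions, we obtain
\[
\cH(\mathbf 1,\varphi^\pm)=-2v_\pm,\qquad \cH(\varphi^+,\varphi^-)=-1,\qquad \cH(\varphi^\pm)=-1\mp2\delta N_\pm/Q_\pm .
\]
Suppose $Q_+Q_-\ne0$, and use the basis $\mathbf 1,\ |Q_+|^{1/2}\varphi^+,\ |Q_-|^{1/2}\varphi^-$. Since $W+d=3\tau^2$, the Schur complement of the entry $\cH(\mathbf 1)=4W$ is $-1/W$ times the stated matrix. Now apply Lemma~\ref{lem:dual}.

If $Q_\pm=0$, then $y_i=y_j=r_\pm$ for a pair $i,j$, and $\chi=0$. Replace the corresponding basis vector by the one with $\varphi_i=1$, $\varphi_j=-1$ and the other entries zero. It is $\cH$-orthogonal to the other two. The value of $\cH$ on it is $2a_iN_\pm$, which has the sign of $-\sigma_\pm$.
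\end{proof}

Let $\psi(\delta)=3\tau^3-5\tau^2\delta+\tau\delta^2+3\delta^3$. Expansion gives $(W+v_\pm^2)v_\pm^3\mp2\delta Wr_\pm^2=\tau^2\psi(\pm\delta)$. The inequality of arithmetic and geometric means gives $\psi(\delta)\ge0$. So by \eqref{eq:Qpm} and \eqref{eq:Npm}, for convex and concave solutions alike,
\begin{equation}\label{eq:splus}
\sigma_+=-2\delta WN_+^*+\tau^2\psi(\delta)(h_+-h)\ \ge\ -2\delta WN_+^* .
\end{equation}

\section{Special Cases}\label{sec:special}

The conclusions about the square and the centered triangle are known \cite{HRS,Kim,CS}. We derive them here because they start our continuation arguments.

\subsection{Convex solutions with equal vorticities}\label{sec:square}

Suppose a convex solution has $g_1=\dots=g_4=g$. The $y_i$ are then roots of $y^3-by^2+(g-C)y+B$, where $B\ge0$. If $y_3\ne y_4$, the product of the roots would be $y_1y_3y_4>0$, which is impossible. If $y_1\ne y_2$, their sum would be $b=y_1+y_2+y_3$, forcing $y_4=2\tau\ge0$.

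Hence $y_1=y_2=r_+$ and $y_3=y_4=r_-$, so $y_1+y_3=4\tau$. It follows that $0=G[y_1,y_3]=\tau S_{13}^2/(y_1y_3)$. Thus $\tau=0$ and $y_3=-y_1$, and by \eqref{eq:S} the configuration is a square. Conversely, the square is a solution.

\subsection{The centered equilateral triangle}\label{sec:tri}

We first record two facts about every concave solution. Put $T=\tau^2$. Inserting $h\le h_+\le k/(3\tau)$ and $d\le T$ into \eqref{eq:E} gives $0>E\ge\frac83T(2T-1)$. Hence
\begin{equation}\label{eq:Ebounds}
T<\tfrac12,\qquad E\ge-\tfrac83T,\qquad E\ge-\tfrac13 .
\end{equation}
In particular $B>0$, so \emph{$G$ is strictly concave on $(0,\infty)$}.

Next, let $\{i,j,l\}=\{1,2,3\}$ and $y'=y_j+y_l-2\tau>0$. We have $G[y_i,y_4]=B/(y_iy_4)+y'$ and $G[y_i,y']=B/(y_iy')+y_4$, so
\begin{equation}\label{eq:gap}
g_4-g_i=\big(1+y_i/|y_4|\big)\,y'\,G[y_i,y'].
\end{equation}

Now let $\delta=0$. Then $y_1=y_2=y_3=2\tau$, the exterior vorticities agree, and the configuration is an equilateral triangle with its center. Conversely, this configuration is a solution whenever the exterior vorticities agree. On the plane $\varphi_1+\varphi_2+\varphi_3=\varphi_4=0$, which is $\cH$-orthogonal to $\mathbf 1$, we have $\cH=a_1N(2\tau)\sum\varphi_i^2$. By \eqref{eq:gap}, $N(2\tau)$ has the sign of $\Gamma_4-\Gamma_1$. So the solution is nondegenerate of index 0 if $\Gamma_4<\Gamma_1$, and of index 2 if $\Gamma_4>\Gamma_1$.

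\section{Convex Relative Equilibria}\label{sec:convex}

\begin{theorem}\label{thm:convex}
For any positive vorticities and each of the six cyclic orders, there is exactly one convex relative equilibrium. It is a nondegenerate minimum, hence linearly stable, and it depends analytically on the vorticities.
\end{theorem}

\begin{proof}
We show that the matrix of Proposition~\ref{prop:matrix} is positive definite. Here $\delta>2\tau$ and $0<E<1$. Since $h_-\le h_+$, we have $k/3\ge|d|=\delta^2-\tau^2>3\tau^2$, and so $k<9/8$.

For $\sigma_+$, note that $(\tau+2\delta)r_+^2-2r_+v_+^2=\tau\delta r_+\ge0$. Together with $d<0$ and $B\le2k\tau$, this gives
\[
-N_+^*\ \ge\ \tfrac k3\,2r_+-2k\tau=\tfrac k3(2\delta-2\tau)\ \ge\ \tfrac k3\delta .
\]

For $\sigma_-$, the computation leading to \eqref{eq:splus} gives
\[
\sigma_-=2\delta WN_-^*-\tau^2\psi(-\delta)(h-h_-)\ \ge\ 2\delta WN_-^*,
\]
because $\psi(-\delta)<0$ for $\delta>2\tau$. Using $B\ge\tau\ge\frac89k\tau$ and $\tau d\ge-k\tau/3$ in \eqref{eq:Npm}, we get
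\[
N_-^*\ \ge\ \frac k3\Big(\frac83\tau+\frac{2(\delta-2\tau)^2}{\delta-\tau}\Big)
=\frac k3\Big(\delta+\frac{3\delta^2-13\tau\delta+16\tau^2}{3(\delta-\tau)}\Big)\ \ge\ \frac k3\delta ,
\]
the last numerator being positive definite. Since $W\ge\delta^2$, both $\sigma_+$ and $\sigma_-$ are at least $\frac23k\delta^4$.

Finally, by \eqref{eq:Qpm}, $\tau<\delta/2$ and $|d|>\frac34\delta^2$,
\[
\chi^2=9\tau^4|d|^3(h_+-h)(h-h_-)\le\frac{36\,\tau^4\delta^6(k/3+d)^2}{|d|}\le\frac13k^2\delta^8<\sigma_+\sigma_- .
\]
Every convex solution is therefore a nondegenerate minimum. By the implicit function theorem and Lemma~\ref{lem:compact}, the number of solutions in a convex class is locally constant on $(0,\infty)^4$, and the solutions vary analytically. By Section~\ref{sec:square} this number is one.
\end{proof}

\begin{remark}
Suppose a relabeling preserves the vorticities and reverses the cyclic order. Composed with a reflection, it must fix the unique convex solution. So equal strengths on a diagonal force a kite, as in \cite{AFS}, and two adjacent equal pairs force an isosceles trapezoid, as in \cite{HRS}.
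\end{remark}

\section{Concave Relative Equilibria}\label{sec:concave}

\subsection{Counting the solutions}

The count depends on the following lemma, which is proved in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:main}
A concave solution with $\delta>0$ satisfies at least one of the following.
\begin{enumerate}
\item $\sigma_+>0>\sigma_-$, so that the solution is nondegenerate of index 1.
\item The interior vortex is exceptional, and $\Gamma_1,\Gamma_2,\Gamma_3$ is a monotone, nonconstant sequence.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:concave}
Let the vorticities be positive and not all equal. Fix the interior vortex and the orientation of the exterior triangle.
\begin{enumerate}
\item If the interior vortex is not exceptional, there are exactly two solutions. Both are nondegenerate of index 1.
\item Suppose one exterior vortex is strictly stronger than the other two. Consider either of the two strict rankings of the exterior vortices, by distance from the interior one, that place the strongest in the middle. Exactly one solution realizes this ranking. It is nondegenerate of index 1 and depends analytically on the vorticities.
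\item If the three exterior vorticities agree, there are exactly four solutions, all nondegenerate: the centered equilateral triangle and three kites of index 1.
\item In every case there are at least two solutions.
\end{enumerate}
Consequently, the total number of relative equilibria is at least 34. It equals 34 if no vortex is exceptional, and 38 if three of the vorticities agree.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compact}, the total Poincar\'e--Hopf index of $\nabla F$ in a concave class does not depend on the vorticities. Relabelings and reflections permute the eight concave classes transitively, so they share one value $D$. If all solutions in a class are nondegenerate, then $D=\sum(-1)^{\rm index}$.

Suppose the interior vortex is not exceptional. Then the exterior vorticities are not all equal, so $\delta>0$. By Lemma~\ref{lem:main}, every solution in the class is nondegenerate of index 1, and there are $-D$ of them. For the vorticities $(1,1,\frac12,\frac12)$ this applies to all eight classes, so $F$ is a Morse function. The Euler characteristic gives $6+8D+12=2$, that is, $D=-2$. This proves (1).

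For (2), call the exterior vortices $i,j,l$, and let the vorticities range over the connected set where $\Gamma_i>\max(\Gamma_j,\Gamma_l)$. By Lemma~\ref{lem:G}, $y_i$ never equals $y_j$ or $y_l$ there. The solutions with $y_j>y_i>y_l$ thus form an open and closed subset of the solutions in the class. They are nondegenerate of index 1 by Lemma~\ref{lem:main}. By Lemma~\ref{lem:compact}, their number is constant. The same holds for $y_l>y_i>y_j$.

To find these numbers, take $\Gamma_4=\Gamma_i=1$ and $\Gamma_j=\Gamma_l=\frac12$. By (1) the class contains two solutions. For each, \eqref{eq:gap} gives $G[y_i,y']=0$. If $y_j=y_l$, then $y_j=r_\pm$ and $y'=r_\pm\pm\delta$, so $y_j$ lies strictly between $y_i$ and $y'$. Concavity of $G$ then gives $g_j>g_i$, which is false. Hence $y_j\ne y_l$, and $G(y_j)=G(y_l)<G(y_i)$ places $y_i$ between them. Exchanging $j$ and $l$ and reflecting preserves the class and swaps the two rankings. So each ranking occurs exactly once.

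In (3), the only solution with $\delta=0$ is the centered triangle, which is nondegenerate of even index by Section~\ref{sec:tri}. All others are nondegenerate of index 1 by Lemma~\ref{lem:main}, and $D=-2$ shows that there are three. As $G$ is strictly concave, two of $y_1,y_2,y_3$ coincide in each, so they are kites by \eqref{eq:S}.

For (4), only the case $\Gamma_i=\Gamma_j>\Gamma_l$ remains. Increase $\Gamma_i$ slightly, apply (2), and pass to the limit using Lemma~\ref{lem:compact}. This yields a solution with $y_j\ge y_i\ge y_l$ and one with $y_l\ge y_i\ge y_j$. They are distinct because $y_i\ne y_l$.

The totals follow by adding the 6 convex and 12 collinear solutions. When exactly three vorticities agree, none of those three vortices is exceptional, and the total is $18+6\cdot2+2\cdot4=38$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

Put $\eps=\delta/\tau\in(0,1)$, and recall that $T=\tau^2$.

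\subsubsection*{The case $\eps\ge3/10$}

We show that the first alternative holds. By \eqref{eq:Npm} and $E<0$,
\[
-\frac{N_+^*}\tau>\Big(\frac{2+\eps}{1+\eps}\Big)^2\Big(\frac{(1+T)(1+2\eps)}3-T(1-\eps^2)\Big)-1 .
\]
The right side is affine in $T\in[0,\frac12]$. At $T=0$ it is at least $(2\eps+4)/3-1>0$. At $T=\frac12$ it equals $\eps(2+\eps)^3/(2(1+\eps)^2)-1$, which increases with $\eps$ and exceeds $0.07$ at $\eps=0.3$. Hence $\sigma_+>0$ by \eqref{eq:splus}.

Next, $\eps^2(1-\eps)/(1+\eps)^2\le1/16$, so
\[
Q_-\le v_-^3(h_+-h_-)=4\delta^3(k/3+d)\,v_-/v_+^2\le\delta\tau(1+4T)/12 .
\]
As $W+v_-^2\le\frac32W$, we obtain $\sigma_-\le2\delta W\big(\tau(1+4T)/16-N_-\big)$.

The function $(2-\eps)^2(1+2\eps)/(3(1+\eps)^2)$ decreases and is below $0.92$ at $\eps=0.3$. Also $(2-\eps)^2\big(1+2\eps+2\eps^2/(1+\eps)\big)\ge(2-\eps)^2(1+\eps)^2\ge4$. Thus \eqref{eq:Npm}, \eqref{eq:Ebounds} and $h\le h_+$ give
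\[
N_-/\tau\ \ge\ 1-\tfrac83T+4T-0.92(1+T)\ >\ (1+4T)/16 .
\]
Therefore $\sigma_-<0$.

\subsubsection*{The case $\eps<3/10$: location of the $y_i$}

From now on we divide $y_i$, $r_\pm$, $v_\pm$, $\delta$ and $b$ by $\tau$, $G$ by $\tau^2$, and $B$ by $\tau^3$. The formulas used below are homogeneous, so we may put $\tau=1$ and $r_\pm=2\pm\eps$ in them. By \eqref{eq:ode}, whenever $Q_\pm\ne0$,
\begin{equation}\label{eq:logder}
\sum_j\frac1{r_\pm-y_j}=\frac3{v_\pm}.
\end{equation}
Put $c=1/(y_1-r_-)$. We claim that
\begin{gather}
y_2+y_3\ge2r_-,\qquad c\ge\frac{1-2\eps}{3\eps(1-\eps)}>\frac4{21\eps}>\frac{40}{63},\qquad r_--y_3<\frac15,\label{eq:b1}\\
\tfrac32<y_3,\quad y_1<3.275;\qquad y_1<2.75\ \text{ if }y_2>2;\qquad y_3>1.55\ \text{ if }y_2\le2 .\label{eq:b2}
\end{gather}
The bounds on $y_3$ are immediate if $y_2=y_3=r_-$, and those on $y_1$ and $c$ are immediate if $y_1=y_2=r_+$. Otherwise we use \eqref{eq:logder}. At $r_-$ it says that
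\begin{equation}\label{eq:omega}
\omega:=\frac1{r_--y_2}+\frac1{r_--y_3}=\frac3{v_-}+c-\frac1{r_--y_4}>0,
\end{equation}
which gives $y_2+y_3\ge2r_-$. At $r_+$ it then gives
\[
\frac1{y_1-r_+}>\frac4{2r_+-y_2-y_3}-\frac3{v_+}\ge\frac1\eps-\frac3{1+\eps}.
\]
This is the bound on $c$, and it implies $y_1<3.275$.

Since $c>1/r_-$, we have $\omega>3/v_-$, and so $1/(r_--y_3)>3/(1-\eps)+1/(y_2-r_-)$. The right side exceeds 5 because $y_2-r_-\le2\eps$, and it exceeds 7 if $y_2\le2$. This gives the bounds on $y_3$. Finally, if $y_2>2$, then $1/(y_1-r_+)>1/\eps+1/0.8-3/(1+\eps)>2.25$, so $y_1<2.75$.

\subsubsection*{The case $\eps<3/10$: monotonicity}

We prove the implications
\begin{equation}\label{eq:mono}
\sigma_+\le0\ \Longrightarrow\ G[y_1,y_2]\ge0,\qquad\qquad \sigma_-\ge0\ \Longrightarrow\ G[y_2,y_3]\le0,
\end{equation}
with strict inequality when the two arguments differ. When they coincide, \eqref{eq:mono} follows at once from \eqref{eq:sigma}.

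So let $r=r_\pm$ and $v=v_\pm$, with $Q(r)\ne0$. Let $y_i,y_j$ be adjacent to $r$, and let $y_l$ be the third positive root of $Q$. Put
\[
u=\frac1{r-y_l},\qquad w=\frac1{r-y_4},\qquad \xi=\frac{3r}v-1-ru,\qquad \Pi=(r-y_i)(r-y_j)=uw\,Q(r).
\]
With $\omega=3/v-u-w$, which agrees with \eqref{eq:omega} at $r_-$, equation \eqref{eq:logder} gives
\begin{equation}\label{eq:Pi}
2r-y_i-y_j=\omega\Pi,\qquad r^2-y_iy_j=(r\omega-1)\Pi .
\end{equation}
Also $b-y_i-y_j=2v-1/u-1/w$. Substituting these into
\[
N(r)-y_iy_jG[y_i,y_j]=(r^2-y_iy_j)(b-y_i-y_j)-r^2(2r-y_i-y_j)
\]
yields
\begin{equation}\label{eq:Phi}
N(r)=y_iy_jG[y_i,y_j]-Q(r)\,\Phi,\qquad \Phi=\xi u+w(\xi-rw)\big(1-(r-2)u\big).
\end{equation}
In both cases $0<(r-2)u\le\frac12$.

Take $r=r_+$, so that $u>0$. If $\xi\le0$, then $\Phi\le0$. Otherwise, with $\alpha=3r/v-1=\xi+ru$,
\[
\Phi\le\xi u+\frac{\xi^2}{4r}=\frac{\alpha\xi-\frac34\xi^2}r\le\frac{\alpha^2}{3r}=\frac{(5+2\eps)^2}{3(1+\eps)^2(2+\eps)}\le\frac{25}{6+9\eps}<\frac{3+2\eps}{4\eps}\le\frac{W+v_+^2}{2\eps W}.
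\]
The strict inequality is $18\eps^2-61\eps+18>0$, and the last one holds for $\eps\le\frac12$. By \eqref{eq:sigma} and \eqref{eq:Phi}, $\sigma_+\le0$ forces $G[y_1,y_2]>0$.

Take $r=r_-$, so that $u=-c$, and suppose $G[y_2,y_3]\ge0$. We have $(W+v_-^2)/(2\eps W)\le3/(4\eps)<4c$. So to conclude $\sigma_-<0$, it is enough to show $N_-\ge4c\,Q_-$.

First let $w\le\frac13$. By \eqref{eq:b1}, $\xi=2+3/v+rc\ge7$; this reduces to $17\eps^2-11\eps+2\ge0$, which always holds. Moreover $(1-\eps c)/3<17/63<17c/40$. Hence
\[
N_-/Q_-\ge-\Phi\ge\xi\big(c-\tfrac13(1-\eps c)\big)>7\cdot\tfrac{23}{40}\,c>4c .
\]

Now let $w>\frac13$. We have $\Pi<0$ and $r\omega>1$, so $y_2y_3>r^2$ by \eqref{eq:Pi}. Then
\[
G'(r)=G[y_2,y_3]+B\Big(\frac1{r^2}-\frac1{y_2y_3}\Big)+y_2+y_3-2r\ \ge\ \omega|\Pi|=\omega\,cw\,Q_- .
\]
The product $\omega w=w(3/v+c-w)$ increases on $\frac13\le w\le1/r$, and it exceeds $1/v$ at $w=\frac13$. Hence $N_->(r^2/v)\,c\,Q_-\ge4c\,Q_-$. This proves \eqref{eq:mono}.

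\subsubsection*{The case $\eps<3/10$: the interior vortex is exceptional}

Suppose that the first alternative of the lemma fails, so $\sigma_+\le0$ or $\sigma_-\ge0$. With $K=1+B/(y_1y_2y_3)$,
\[
G[y_1,y_3]=G[y_1,y_2]+K(y_2-y_3)=G[y_2,y_3]-K(y_1-y_2).
\]
By \eqref{eq:mono} and $y_1>y_3$, we are in one of two situations:
\begin{itemize}
\item[(I)] $G[y_1,y_3]\ge K(y_2-y_3)$, \ $g_1\ge g_2\ge g_3$, \ and $g_1>g_3$;
\item[(II)] $G[y_1,y_3]\le-K(y_1-y_2)$, \ $g_1\le g_2\le g_3$, \ and $g_1<g_3$.
\end{itemize}
It remains to verify \eqref{eq:exc}. Let $y'=y_2+y_3-2$ and
\[
\rho=\frac{y'\,G[y_1,y']}{G[y_1,y_3]}=y'+\frac{(2-y_2)K'}{G[y_1,y_3]},\qquad 0<K'=y'+\frac B{y_1y_3}<y_2K .
\]
By \eqref{eq:gap}, $(\Gamma_4-\Gamma_1)/(\Gamma_1-\Gamma_3)=(1+y_1/|y_4|)\,\rho/(y_1-y_3)$. We show that $\rho>\frac12(y_1-y_3)$, so that this quotient exceeds $\frac12$.

If $y_2\le2$ in (I), or $y_2\ge2$ in (II), then $\rho\ge y'\ge2-2\eps>1.4$, while $y_1-y_3<1.775$.

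If $y_2>2$ in (I), then $y_2-y_3\le2(2-y_3)$, and
\[
\rho\ge y'-\frac{y_2(y_2-2)}{y_2-y_3}=\frac{y_3(2-y_3)}{y_2-y_3}\ge\frac{y_3}2>\frac34,
\]
while $y_1-y_3<1.25$.

If $y_2<2$ in (II), put $s=2-y_2\in(0,\eps]$ and $t=y_1-y_2\in[s+\eps,\,1.575]$. By \eqref{eq:b1}, $y_2-y_3\le2(\eps-s)$. From $\rho\ge y'-2s/t$ we get
\[
\rho-\tfrac12(y_1-y_3)\ \ge\ 2-3\eps+s-\frac{2s}t-\frac t2 .
\]
The right side is concave in $t$ and exceeds $0.2$ at $t=1.575$. At $t=s+\eps$ it decreases in $s$, so it is at least $1-3\eps>0$.

In (II) we have now proved the first condition in \eqref{eq:exc}. In (I) we still need $\Gamma_1<2\Gamma_3$. In the original units, $S_{14}<S_{34}$ and
\[
S_{12}(1+y_3^2)-S_{23}(1+y_1^2)=(y_1-y_3)(y_2-y_1-y_3-y_1y_2y_3)<0 .
\]
So \eqref{eq:ag} gives $\Gamma_1/\Gamma_3<(1-\tau/y_1)/(1-\tau/y_3)$. By \eqref{eq:b2}, this is less than $1.91$ when $y_2>2\tau$, and less than $1.96$ otherwise. \hfill$\Box$

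\begin{remark}
\begin{enumerate}
\item A stable concave solution with $\delta>0$ has $\sigma_->0$, so it falls under (II). Together with Section~\ref{sec:tri}, this shows that the six convex solutions are the only linearly stable ones, unless some vortex satisfies the first inequality in \eqref{eq:exc}.
\item The solutions for exactly three equal vorticities are nondegenerate, so the count of 38 persists on an open set of vorticities. Some hypothesis such as the absence of an exceptional vortex is therefore needed for the count of 34. We do not claim that the constants in \eqref{eq:exc} are sharp.
\end{enumerate}
\end{remark}

\end{document}
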